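\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\trans}{\mathsf{T}}
\newcommand{\la}{\lambda}
\newcommand{\ce}[1]{\mathsf{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fac}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Necessary and sufficient conditions for linear stability \\
of complex-balanced equilibria, \\
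and the complexity of $D$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Complex-balanced equilibria of mass-action systems are linearly stable.
Under generalized mass-action kinetics, this may fail.
M\"uller and Regensburger proved stability for all rate constants from a sign-vector condition
together with sign-symmetry of the Jacobian matrix.
These hypotheses are not necessary, and they do not cover the classical case.

In this work, we characterize linear stability for all rate constants,
for every weakly reversible network and every stoichiometric subspace.
The criterion replaces real vectors by complex ones and orders of monomials by cyclic monotonicity in the plane.
We also characterize stability that survives small perturbations of the kinetic orders.
This yields an explicit neighborhood of mass-action kinetics
in which stability holds for all rate constants and all graphs, without sign-symmetry.
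Sign vectors decide robust stability for all graphs up to dimension two, but not in dimension three.
In general, deciding stability is complete for the universal theory of the reals,
even if the sign-vector condition holds.
The proof shows that $D$-stability of matrices is $\forall\R$-complete, in particular, coNP-hard.

\smallskip \noindent
{\bf Keywords:} reaction networks, generalized mass-action kinetics, linear stability,
cyclic monotonicity, $D$-stability, existential theory of the reals
\end{abstract}

\section{Introduction}

A generalized mass-action system is a power-law dynamical system built on a directed graph.
Each vertex carries a stoichiometric complex, which determines the effect of reactions,
and a kinetic-order complex, which determines their rates~\cite{MR14}.
Since rate constants are seldom known, one looks for properties that hold for all of them.

If the two kinds of complexes agree, then every complex-balanced equilibrium (CBE)
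is asymptotically stable~\cite{HJ} and even linearly stable~\cite{Feinberg,BMR}.
If they differ, existence and uniqueness of CBE have been characterized~\cite{MHR},
but linear stability has been characterized only for special graphs.
Boros, M\"uller, and Regensburger~\cite{BMR} treated cycles and gave necessary conditions in general.
M\"uller and Regensburger~\cite{MR} gave sufficient conditions.
They found a sign-vector condition that makes the negative Jacobian matrix a $P$-matrix,
and they obtained stability from Carlson's theorem~\cite{Carlson} by assuming that this matrix is also sign-symmetric.
The second hypothesis is a strong one. It can fail even for mass-action kinetics.

In this work, we close the gap between necessary and sufficient conditions.
Theorem~\ref{thm:main} characterizes linear stability for all rate constants,
both for a given graph and for all graphs with given components.
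It assumes nothing beyond weak reversibility, without which there is no CBE.
Theorem~\ref{thm:robust} characterizes stability for all rate constants
and all small perturbations of the kinetic orders.
As an application, Theorem~\ref{thm:near} extends the classical result
to all kinetic orders within an explicit distance of the stoichiometric coefficients.

Our criteria quantify over complex vectors, and one would prefer a finite sign-vector condition.
We determine how far this is possible.
For stoichiometric subspaces of dimension at most two,
robust stability for all graphs is equivalent to such a condition (Theorem~\ref{thm:sign}).
In dimension three, it is not, and sign-symmetry cannot simply be dropped from the theorem in~\cite{MR}.
In arbitrary dimension, deciding stability is as hard as deciding
that a system of polynomial equations has no real solution (Theorem~\ref{thm:hard}).
The same holds for $D$-stability of matrices, whose characterization is a long-standing problem,
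see~\cite{CFY,Kushel}.
We know of no earlier proof that this problem is even coNP-hard.

{\em Example.} Consider the reactions
\[
\ce{0} \rightleftarrows \ce{X}_1 \rightleftarrows \ce{X}_1+\ce{X}_2 \rightleftarrows \ce{X}_1+\ce{X}_2+\ce{X}_3 ,
\]
where the rates of the reactions leaving the four complexes are proportional to
\[
1, \qquad x_1^{p+1}x_3^{p}, \qquad x_1x_2^{p+1}x_3^{p}, \qquad x_1x_2x_3^{p+1} .
\]
For $p=0$, this is mass-action kinetics.
For all $p>0$, the relevant sign vectors are the same, the sign-vector condition of~\cite{MR} holds,
and the Jacobian matrix is not sign-symmetric.
For small $p$, our results give stability for all rate constants, however the four complexes are strongly connected.
For $p=10$, the CBE can be unstable. See Example~\ref{exa:chain}.

\paragraph*{Organization of the work.}
Section~\ref{sec:gmas} fixes the setting, recalls earlier results, and introduces cyclic monotonicity.
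Section~\ref{sec:main} contains the main results:
the characterization of stability in~\ref{sec:char},
robust stability in~\ref{sec:robust},
the scope of sign vectors in~\ref{sec:sign},
and computational complexity in~\ref{sec:hard}.
The Appendix collects a theorem of the alternative and a lemma on graph Laplacians.

\paragraph*{Notation.}
We write $\R_>$ for the positive reals, $\circ$ for the componentwise product,
$e_j$ for unit vectors, and $\ii$ for the imaginary unit.
We view $\C^n$ as a real Euclidean space with scalar product $\langle z,w\rangle=\re z^*w$.
Sign vectors are compared componentwise, where $0<-$ and $0<+$.
For a subspace $S\subseteq\R^n$, let $S_\C=S+\ii S$ and
\[
\Sigma_\C(S)=\{d\circ v \mid d\in\R^n_>,\ v\in S_\C\}.
\]
Finally, $\Theta=\{\e^{\ii\theta}\mid 0\le\theta\le\pi/2\}$.

\section{Generalized mass-action systems} \label{sec:gmas}

Let $G=(V,E)$ be a simple digraph with $m$ vertices, none of them isolated, and incidence matrix $I_E$.
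Throughout, $G$ is {\em weakly reversible}, that is, its $\ell$ components are strongly connected.
A {\em network} $(G,y,\tilde y)$ assigns to each vertex $u$ two complexes $y(u),\tilde y(u)\in\R^n$,
the columns of $Y,\tilde Y\in\R^{n\times V}$.
For edge labels $k\in\R^E_>$, the Laplacian matrix $A_k$ acts by
\[
A_k\,b=\sum_{(u\to u')\in E}k_{u\to u'}\,b_u\,(e_{u'}-e_u).
\]
The dynamical system with rate constants $k$ is
\[
\frac{\mathrm{d}x}{\mathrm{d}t}=YA_k\,x^{\tilde Y},\qquad x\in\R^n_>,
\]
where $(x^{\tilde Y})_u=\prod_j x_j^{\tilde y(u)_j}$.
The stoichiometric and kinetic-order subspaces are $S=\im(YI_E)$ and $\tilde S=\im(\tilde YI_E)$,
and the deficiencies are $\delta=m-\ell-\dim S$ and $\tilde\delta=m-\ell-\dim\tilde S$.
A {\em CBE} is a point $x\in\R^n_>$ with $A_k\,x^{\tilde Y}=0$.
It is {\em linearly stable} if the Jacobian matrix $J$ at $x$, restricted to $S$,
has only eigenvalues with negative real part.

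\begin{dfn}
A network is {\em stable} if, for all rate constants, every CBE is linearly stable.
It is {\em robustly stable} if $(G,y,\tilde y')$ is stable for all $\tilde Y'$ in some neighborhood of $\tilde Y$.
\end{dfn}

Let $\Omega$ consist of all pairs $u\to u'$ of distinct vertices in the same component.
We call $(V,\Omega)$ the {\em complete graph}.
A statement holds {\em for all graphs} if it holds for every weakly reversible graph on $V$
with the same components as $G$, the complexes being fixed.
All these graphs have the same $S$ and $\tilde S$.

\subsection{Previous results on linear stability}

A real square matrix $A$ is {\em $D$-stable} if all eigenvalues of $AD$ have negative real part,
for every positive diagonal matrix $D$.
It is a {\em $P$-matrix} if its principal minors are positive.
Equivalently, for every real $z\ne0$, there is an index $j$ with $z_j(Az)_j>0$, see~\cite{FP}.
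It is {\em sign-symmetric} if no two symmetrically placed minors have opposite signs.
For $z,\tilde z\in\R^n$, we write
\[
\tau=\sign\big((YI_\Omega)^\trans z\big),\qquad
\tilde\tau=\sign\big((\tilde YI_\Omega)^\trans\tilde z\big).
\]

\begin{thm}[\cite{MR}, Proposition~14 and Theorem~15] \label{thm:MR}
Let $S=\tilde S=\R^n$.
Assume that, for every nonzero $\tilde z\in\R^n$, there is $z\in\R^n$ with
\begin{equation} \label{MRsign}
\sign(z)\le\sign(\tilde z),\qquad \tau\ne0,\qquad\text{and}\qquad
\tau\le\tilde\tau\ \text{ or }\ \tau\ge\tilde\tau .
\end{equation}
Then $-J$ is a $P$-matrix at every CBE.
If $J$ is also sign-symmetric, then the CBE is linearly stable.
\end{thm}

For $n=2$, sign-symmetry is not needed~\cite[Theorem~16]{MR}.
For $S\ne\R^n$, there is a version whose hypotheses depend on a basis of $S$~\cite[Theorem~20]{MR}.
Further, a network with $\tilde y=y$ is stable,
and a cycle is stable if and only if $YA_{k=1}\tilde Y^\trans$ is $D$-stable on $S$~\cite[Section~4]{BMR}.

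\subsection{Rewriting the Jacobian matrix}

We use fluxes as parameters, as in~\cite{Clarke,BMR},
and decompose them into cycles, as in~\cite{HJ,MR}.
A point $x$ is a CBE if and only if the fluxes $f_{u\to u'}=k_{u\to u'}\,x^{\tilde y(u)}$
form a positive {\em circulation}, that is, $f\in\R^E_>$ and $I_Ef=0$.
In this case,
\begin{equation} \label{J}
J=YA_f\,\tilde Y^\trans\diag(x)^{-1}.
\end{equation}
Solving for $k$, we see that every pair of a positive circulation $f$ and a point $x\in\R^n_>$ occurs.

For a directed cycle $C$ (possibly of length two), let $A_C$ be its Laplacian matrix with all labels equal to one.
The matrices $A_f$ of positive circulations are exactly the sums
\begin{equation} \label{cycles}
A_f=\sum_C\la_CA_C\qquad\text{with all }\la_C>0,
\end{equation}
taken over all cycles of $G$.
To see that all coefficients can be chosen positive,
subtract from $f$ a small multiple of every cycle and decompose the remainder.

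\subsection{Cyclic monotonicity}

For $a,b\in\C^V$ and a cycle $C$, let
\[
W_C(a,b)=-a^*A_C\,b=\sum_{(u\to u')\in C}\overline{(a_u-a_{u'})}\;b_u .
\]
Adding a constant to $a$ or $b$ does not change $W_C(a,b)$.
For $z,\tilde z\in\C^n$ and $\mu\in\C$, we define the real numbers
\[
\sigma_j=\re\big(\bar z_j\,\mu\,\tilde z_j\big),\qquad
\omega_C=\re W_C\big(Y^\trans z,\tilde Y^\trans\tilde z\big),
\]
one for each species $j$ and one for each cycle $C$.
By \eqref{J} and \eqref{cycles}, for $v=x\circ\tilde z$ and $r\in\R$,
\begin{equation} \label{key}
\langle z,\,r\mu v-Jv\rangle=r\sum_jx_j\sigma_j+\sum_C\la_C\,\omega_C .
\end{equation}

Let $a=Y^\trans z$ and $b=\tilde Y^\trans\tilde z$.
We have $\omega_C\ge0$ for all cycles of $G$ if and only if there is a potential $\varphi\in\R^V$ with
$\langle a_{u'}-a_u,b_u\rangle\le\varphi_{u'}-\varphi_u$ on all edges.
For the complete graph, this is cyclic monotonicity:
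on each component, $b_u$ is a subgradient at $a_u$ of a convex function on the plane~\cite[Theorem~24.8]{Rockafellar}.
For real vectors, it says that $a$ and $b$ never order two vertices of a component in opposite ways,
which is the relation between monomial orders used in~\cite{MR}.

\section{Main results} \label{sec:main}

\subsection{Characterization of linear stability} \label{sec:char}

Eliminating positive parameters by means of signs is a familiar way to exclude singular Jacobian matrices,
see e.g.~\cite{SF,MHR}.
To exclude nonreal eigenvalues, we keep track of complex phases as well.

\begin{thm} \label{thm:main}
Let $(G,y,\tilde y)$ be a weakly reversible network.
\begin{itemize}
\item[(a)]
The network is stable if and only if,
for every nonzero $\tilde z\in\Sigma_\C(S)$ and every $\mu\in\Theta\cup\{0\}$,
there is $z\in\C^n$ such that the numbers $\sigma_j$ and $\omega_C$ (for the cycles $C$ of $G$)
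are nonnegative and not all zero.
\item[(b)]
The network is stable for all graphs if and only if, for every such pair $(\tilde z,\mu)$,
there is $z\in\C^n$ such that the numbers $\sigma_j$ and $\omega_C$ (for the cycles $C$ of the complete graph)
are nonnegative and at least one of the following holds:
some $\sigma_j$ is positive,
or some component has a nonempty proper subset $U$ with $\omega_C>0$ for all $C$ meeting both $U$ and $V\setminus U$.
\end{itemize}
\end{thm}

\begin{proof}
Call a graph {\em critical} for a pair $(\tilde z,\mu)$ as in the statement
if there are a positive circulation $f$ on it and $d\in\R^n_>$ with
\begin{equation} \label{crit}
YA_f\tilde Y^\trans\tilde z=\mu\,d\circ\tilde z .
\end{equation}
We claim that a network fails to be stable if and only if its graph is critical for some pair.

If it is not stable, then, after conjugation if necessary,
$Jv=r\mu v$ at some CBE $x$, with $0\ne v\in S_\C$, $r>0$, and $\mu\in\Theta\cup\{0\}$.
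Then \eqref{crit} holds for $\tilde z=\diag(x)^{-1}v$ and $d=rx$.
Conversely, assume \eqref{crit}.
If $\mu\ne0$, then $d\circ\tilde z\in S_\C$, and we set $x=d$.
If $\mu=0$, we choose $x\in\R^n_>$ with $x\circ\tilde z\in S_\C$.
In both cases, $x\circ\tilde z$ is an eigenvector of \eqref{J} in $S_\C$ with eigenvalue $\mu$.
This proves the claim.

Now fix a pair, and let $g_j=\mu\tilde z_je_j$ and $g_C=-YA_C\tilde Y^\trans\tilde z$.
Then $\sigma_j=\langle z,g_j\rangle$ and $\omega_C=\langle z,g_C\rangle$.
By \eqref{cycles}, the graph $G$ is critical if and only if
\begin{equation} \label{dep}
\sum_jd_jg_j+\sum_C\la_Cg_C=0
\end{equation}
has a solution with all coefficients positive.

(a) If $z$ exists as stated, then the scalar product with $z$ shows that there is no such solution.
Conversely, Fact~\ref{fac:tucker} in the Appendix gives a solution $d,\la\ge0$ of \eqref{dep} and a vector $z$ with
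\begin{equation} \label{compl}
\sigma_j,\ \omega_C\ge0,\qquad d_j+\sigma_j>0,\qquad \la_C+\omega_C>0
\end{equation}
for all $j$ and $C$. If all $\sigma_j$ and $\omega_C$ vanish, then $G$ is critical.

(b) Every weakly reversible graph with the given components has a cycle meeting both $U$ and $V\setminus U$.
Hence the condition is sufficient, by~(a).
Conversely, take $d,\la,z$ satisfying \eqref{dep} and \eqref{compl} for the complete graph,
and assume that neither alternative holds for $z$.
Then $d>0$, and every nonempty proper subset of a component is crossed by a cycle with $\omega_C=0$, hence with $\la_C>0$.
The union of the cycles with $\la_C>0$ is therefore a weakly reversible graph with the given components.
By \eqref{dep}, it is critical.
\end{proof}

For a given pair $(\tilde z,\mu)$, the search for $z$ is a linear feasibility problem.
Under the sign condition of Theorem~\ref{thm:MR}, a single value of $\mu$ remains,
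and we obtain the exact replacement for sign-symmetry.

\begin{cor}
Let $S=\tilde S=\R^n$, and assume the sign condition of Theorem~\ref{thm:MR}.
The network is stable if and only if, for every nonzero $\tilde z\in\C^n$, there is $z\in\C^n$
such that the numbers $\imag\big(z_j\overline{\tilde z_j}\big)$ and $\omega_C$ are nonnegative and not all zero.
\end{cor}

\begin{proof}
This is the condition of Theorem~\ref{thm:main}(a) for $\mu=\ii$, so it is necessary.
By the proof above, it excludes nonzero imaginary eigenvalues, for all $(f,x)$.
Zero is excluded since $-J$ is a $P$-matrix.
As the set of pairs $(f,x)$ is convex, the number of eigenvalues with positive real part is constant.
A matrix with positive leading principal minors has only positive eigenvalues
after a suitable positive diagonal scaling~\cite{FF}.
By \eqref{J}, this scaling is realized by some $x$, and so the number is zero.
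\end{proof}

\subsection{Robust stability} \label{sec:robust}

Linear stability of one equilibrium persists under small perturbations.
Stability of a network need not, since the set of pairs $(f,x)$ is not compact.
For matrices, this is the question of the interior of the set of $D$-stable matrices,
see~\cite{Hartfiel,Cain} and the recent Lyapunov characterization in~\cite{CS}.
For networks, the answer is a strict form of Theorem~\ref{thm:main}, in which $S$ no longer appears.

\begin{dfn}
Let $0\ne\tilde z\in\C^n$ and $\mu\in\Theta$.
A {\em strict certificate} for $(\tilde z,\mu)$ is a nonzero $z\in\C^n$ such that
$\sigma_j>0$ whenever $z_j\ne0$,
and $\omega_C>0$ for every cycle $C$ of $G$ on which $Y^\trans z$ is not constant.
\end{dfn}

Note that all remaining $\sigma_j$ and $\omega_C$ vanish.

\begin{lem} \label{lem:strict}
If $Jv=r\mu v$ at a CBE $x$, where $0\ne v\in S_\C$, $r\ge0$, and $\mu\in\Theta$,
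then $(\diag(x)^{-1}v,\mu)$ has no strict certificate.
\end{lem}

\begin{proof}
Let $z$ be one. By \eqref{key}, all $\omega_C$ vanish.
Thus $Y^\trans z$ is constant on every cycle, hence on every component, and $z$ is orthogonal to $S_\C$.
This gives the contradiction $0=\langle z,\mu v\rangle=\sum_jx_j\sigma_j>0$.
\end{proof}

\begin{thm} \label{thm:robust}
A weakly reversible network is robustly stable if and only if
every pair $(\tilde z,\mu)$ with $0\ne\tilde z\in\C^n$ and $\mu\in\Theta$ has a strict certificate.
In this case, finitely many certificates suffice.
Moreover, robust stability for the complete graph implies robust stability for all graphs.
\end{thm}

\begin{proof}
{\em Sufficiency.}
We may normalize $\|\tilde z\|=1$, so that the pairs form a compact set.
Which inequalities are required of a strict certificate depends only on $z$, $Y$, and $G$, and all of them are strict.
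Hence a certificate remains valid under small changes of $(\tilde z,\mu,\tilde Y)$.
By compactness, finitely many certificates serve all pairs, for all $\tilde Y'$ near $\tilde Y$.
By Lemma~\ref{lem:strict}, all these networks are stable.

{\em Necessity.}
Multiplying $z$ and $\tilde z$ by the same number of modulus one does not change $\sigma_j$ and $\omega_C$.
Further, if $\tilde z$ is real and $z$ is a real strict certificate for $(\tilde z,1)$,
then $\e^{\ii\theta/2}z$ is one for $(\tilde z,\e^{\ii\theta})$,
since all numbers are multiplied by $\cos(\theta/2)>0$.
So it is enough to find a certificate in $\F^n$ in two cases:
\begin{itemize}
\item[(i)] $\tilde z$ is real, $\mu=1$, and $\F=\R$;
\item[(ii)] $\re\tilde z$ and $\imag\tilde z$ are linearly independent, and $\F=\C$.
\end{itemize}
Let $b=\tilde Y^\trans\tilde z$. For $\gamma>0$, let $\mathcal K_\gamma\subseteq\F^n$ be the set of all vectors
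\[
\sum_jd_j\,\mu w_je_j-\sum_C\la_C\,YA_C\,b^C ,
\]
where $d_j,\la_C>0$, and $w\in\F^n$, $b^C\in\F^V$ satisfy $\|w-\tilde z\|_\infty<\gamma$ and $\|b^C-b\|_\infty<\gamma$.
As a sum of convex cones, $\mathcal K_\gamma$ is convex.

Assume that $0\in\mathcal K_\gamma$ for arbitrarily small $\gamma$.
By Lemma~\ref{lem:avg} in the Appendix, we obtain a positive circulation $f$ and $b'\in\F^V$ with
\[
\mu\,d\circ w=YA_f\,b',\qquad \|b'-b\|_\infty\le|E|\,\gamma .
\]
The vector $b'-\tilde Y^\trans w$ is $O(\gamma)$.
Hence there is a real matrix $\tilde Y'=\tilde Y+O(\gamma)$ with $(\tilde Y')^\trans w=b'$.
Indeed, we have to prescribe a real linear map on $w$ in case~(i), and on $\re w$ and $\imag w$ in case~(ii),
and these vectors converge to linearly independent ones as $\gamma\to0$.
For the kinetic orders $\tilde Y'$, the circulation $f$, and $x=d$,
the nonzero vector $d\circ w\in S_\C$ is an eigenvector of \eqref{J} with eigenvalue $\mu$.
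This contradicts robust stability.

Thus $0\notin\mathcal K_\gamma$ for some $\gamma$,
and there is a nonzero $z\in\F^n$ with $\langle z,\cdot\rangle\ge0$ on $\mathcal K_\gamma$.
Letting all coefficients but one tend to zero, we find
\[
\re(\bar z_j\mu w_j)\ge0\ \text{ for $w_j$ near $\tilde z_j$},\qquad
\re W_C(Y^\trans z,b^C)\ge0\ \text{ for $b^C$ near $b$}.
\]
A nonzero real-linear function that is nonnegative near a point is positive at that point.
The first function is nonzero if $z_j\ne0$, and the second is nonzero if $Y^\trans z$ is not constant on $C$.
Hence $z$ is a strict certificate.

Finally, a strict certificate for the complete graph is one for all graphs.
\end{proof}

For mass-action kinetics, $z=\e^{\ii\phi}\tilde z$ with small $\phi>0$ is a strict certificate.
We now make the resulting neighborhood explicit.
Let $\mathcal A$ be the set of columns of $(\id\mid YI_\Omega)$, and let
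\[
\kappa=\max\|B^{-1}c\|_1\ \ge1 ,
\]
where $c\in\mathcal A$ and $B$ ranges over the invertible $n\times n$ matrices with columns in $\mathcal A$.
The proof looks for a gap between scales, a device known from the layered least squares method~\cite{VY}.

\begin{thm} \label{thm:near}
If
\[
\|\tilde y(u)-y(u)\|_1\le\tfrac12\,(6m\kappa)^{-n}\qquad\text{for all }u\in V,
\]
then the network is robustly stable, for all graphs.
\end{thm}

\begin{proof}
Let $\rho=1/(6m\kappa)$, $\|\tilde z\|_\infty=1$, and $\mu=\e^{\ii\theta}\in\Theta$.
We construct a strict certificate for the complete graph.

Choose a basis $c_1,\dots,c_n\in\mathcal A$ greedily,
so that $c_l$ minimizes $|c^\trans\tilde z|$ among all $c\in\mathcal A$ outside the span of $c_1,\dots,c_{l-1}$.
Let $t_l=|c_l^\trans\tilde z|$ and $t_0=0$.
Then $t_1\le\dots\le t_n$, and $t_n\ge1/\kappa$ since $\mathcal A$ contains the unit vectors.
Let $h\ge1$ be the largest index with $t_{h-1}\le\rho\,t_h$, and put $t=t_h$.
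Then $t\ge\rho^{n-1}/\kappa$, that is, $\rho^n\le t/(6m)$.

Define $z\ne0$ by $c_l^\trans z=0$ for $l<h$ and $c_l^\trans z=c_l^\trans\tilde z$ for $l\ge h$.
For every $c\in\mathcal A$,
\begin{equation} \label{gap}
|c^\trans(z-\tilde z)|\le\kappa\,t_{h-1}\le\frac{t}{6m},
\qquad\text{and}\qquad
c^\trans z\ne0\ \Rightarrow\ |c^\trans\tilde z|\ge t .
\end{equation}
We show that $\e^{\ii\phi}z$ with $\phi=1/(2m)$ is a strict certificate. Recall $m\ge2$.

If $z_j\ne0$, then $|z_j/\tilde z_j-1|\le1/(6m)<\sin\phi$ by \eqref{gap}, so $|\arg(z_j/\tilde z_j)|<\phi$.
Hence the argument of $\overline{\e^{\ii\phi}z_j}\,\mu\tilde z_j$ lies in
$(\theta-2\phi,\theta)\subset(-\pi/2,\pi/2)$, and $\sigma_j>0$.

Now let $a=Y^\trans z$ and $b=\tilde Y^\trans\tilde z$, and let $C$ be a cycle on which $a$ is not constant.
Fix a vertex $u_0$ of $C$, and let $\Delta=\sum_{(u\to u')\in C}|a_u-a_{u'}|$.
Going around $C$, we see that $|a_u-a_{u_0}|\le\Delta/2$ on $C$.
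By \eqref{gap}, this implies $\Delta\ge2t\,(1-\frac1{6m})\ge\frac{11}{6}t$.
Further,
\[
\re W_C(a,a)=\frac12\sum_{(u\to u')\in C}|a_u-a_{u'}|^2\ge\frac{\Delta^2}{2m},
\qquad |W_C(a,a)|\le\frac{\Delta^2}{2},
\]
and therefore
\[
\re\big(\e^{-\ii\phi}W_C(a,a)\big)\ge\frac{\Delta^2}{2m}\Big(\cos\phi-\frac12\Big)\ge\frac{\Delta^2}{5m}.
\]
By \eqref{gap} and the hypothesis, for all $u$ on $C$,
\[
|(b_u-b_{u_0})-(a_u-a_{u_0})|\le\frac t{6m}+\rho^n\le\frac t{3m}.
\]
Altogether,
\[
\omega_C=\re\big(\e^{-\ii\phi}W_C(a,b)\big)\ge\frac{\Delta^2}{5m}-\frac{\Delta t}{3m}>0 .
\]
The result follows from Theorem~\ref{thm:robust}.
\end{proof}

\begin{rem}
Robustness of the deficiency zero theorem under perturbations of the kinetic orders
is stated in~\cite[Corollary~47]{MHR}.
Its stability part rests on the persistence of linear stability, cf.~\cite[Section~1]{BMR},
an argument that treats one equilibrium at a time.
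Theorem~\ref{thm:near} gives one radius for all rate constants, all CBE, and all graphs,
and it holds for any deficiency.
\end{rem}

\subsection{The scope of sign vectors} \label{sec:sign}

The real part of the criterion in Theorem~\ref{thm:robust} is a sign-vector condition:
\begin{equation} \label{S}
\begin{gathered}
\text{for every nonzero $\tilde z\in\R^n$, there is a nonzero $z\in\R^n$}\\
\text{with } \sign(z)\le\sign(\tilde z)\ \text{ and }\ \tau\le\tilde\tau .
\end{gathered}
\end{equation}
For $S=\tilde S=\R^n$, it implies the sign condition of Theorem~\ref{thm:MR}.

\begin{thm} \label{thm:sign}
If a network is robustly stable for all graphs, then \eqref{S} holds.
For $\dim S\le2$ and any number of species, the converse is true.
\end{thm}

\begin{proof}
Let $\tilde z\ne0$ be real, and take a strict certificate for $(\tilde z,1)$ and the complete graph.
For a cycle of length two, $W_C(a,b)=\overline{(a_u-a_{u'})}(b_u-b_{u'})$.
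Hence the real part of the certificate is a vector as required in \eqref{S}.

Conversely, assume \eqref{S} and $1\le\dim S\le2$.
By the compactness argument in the proof of Theorem~\ref{thm:robust},
condition \eqref{S} persists under small perturbations of $\tilde Y$.
So it suffices to prove stability.

Let $z,\tilde z$ be as in \eqref{S}, and let $a=Y^\trans z$ and $b=\tilde Y^\trans\tilde z$.
Within components, $a_u<a_{u'}$ implies $b_u<b_{u'}$.
Let $C$ be a cycle on which $a$ is not constant.
On $C$, up to a constant, $a$ is a positive combination of the indicator vectors $1_U$
of its nonempty proper upper level sets $U$.
Now $W_C(1_U,b)$ is the sum of $b$ over the tails of the edges leaving $U$,
minus the sum over the tails of the edges entering $U$.
Both sums have the same positive number of terms, and $b$ is larger on $U$ than outside.
Hence $W_C(a,b)>0$, and $z$ is a strict certificate for $(\tilde z,1)$.
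By Lemma~\ref{lem:strict}, all real eigenvalues of $J|_S$ are negative.

For $\tilde z=e_j$, the vector $z$ is a positive multiple of $e_j$. Hence
\[
J_{jj}=-x_j^{-1}\sum_C\la_CW_C(Y^\trans e_j,\tilde Y^\trans e_j)\le0,
\]
with strict inequality if $e_j\notin S^\perp$.
Since $\im J\subseteq S$, the trace of $J|_S$ equals that of $J$ and is negative.
So a pair of nonreal eigenvalues has negative real part, too.
\end{proof}

The bound on the dimension is sharp, already for one component and deficiency zero.

\begin{exa} \label{exa:chain}
The network from the introduction has vertices $1,2,3,4$ and
\[
Y=\begin{pmatrix}0&1&1&1\\0&0&1&1\\0&0&0&1\end{pmatrix},\qquad
\tilde Y_p=\begin{pmatrix}0&p+1&1&1\\0&0&p+1&1\\0&p&p&p+1\end{pmatrix}.
\]
For $p\ge0$, we have $S=\tilde S=\R^3$ and $\delta=\tilde\delta=0$, and $\tilde Y_0=Y$.

{\em The sign vectors do not depend on $p>0$.}
Let $q=p+1$. Up to sign, the columns of $\tilde Y_pI_\Omega$ are
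\[
\bordermatrix{&12&23&34&13&24&14\cr
&q&-p&0&1&-p&1\cr
&0&q&-p&q&1&1\cr
&p&0&1&p&1&q}.
\]
Each minor of order three is $0$ or $\pm(q^2+p^3)$.
Any two edges of a triangle give the same minors of order two, up to a fixed sign.
The seven remaining cases are as follows.
\[
\begin{array}{c|ccccccc}
\text{rows}&12,23&23,34&12,24&13,34&12,34&13,24&14,23\\ \hline
1,2&q^2&p^2&q&-p&-pq&p^2+q&p+q\\
1,3&p^2&-p&p^2+q&1&q&p^2+1&pq\\
2,3&-pq&q&-p&p^2+q&p^2&1&-q^2
\end{array}
\]
Thus all minors have constant sign for $p>0$.
The signs of the maximal minors of a matrix of full row rank
determine the sign vectors of its row space~\cite[Section~3.5]{OM}.
Applied to $(\id\mid\tilde Y_pI_\Omega)$,
this shows that the set of pairs $(\sign(\tilde z),\tilde\tau)$ is the same for all $p>0$.

{\em The sign conditions hold.}
Realize a given nonzero pair by a unit vector $\tilde z_p$ for each $p>0$,
and let $z$ be an accumulation point as $p\to0$.
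Then $z$ is as required in \eqref{S}.
Hence \eqref{S} and the sign condition of Theorem~\ref{thm:MR} hold for all $p>0$.

{\em Stability depends on $p$.}
For small $p$, the network is robustly stable for all graphs, by Theorem~\ref{thm:near}.
For the reversible chain,
\[
J=-\diag(\la)\begin{pmatrix}q&0&p\\-p&q&0\\0&-p&1\end{pmatrix}\diag(x)^{-1}.
\]
In the middle matrix, rows $1,2$ and columns $2,3$ give the minor $-pq$, whereas the symmetrically placed minor is $p^2$.
So $J$ is not sign-symmetric for any $p>0$.
Its characteristic polynomial is
\[
(\nu+\alpha_1)(\nu+\alpha_2)(\nu+\alpha_3)+\frac{p^3}{q^2}\,\alpha_1\alpha_2\alpha_3,
\]
where $\alpha_j=-J_{jj}$ are arbitrary positive numbers.
By the Routh--Hurwitz criterion and the AM--GM inequality, the chain is stable if and only if $p^3<8q^2$.
(This is the secant condition~\cite{TO}.)
For $p=10$ and $\alpha_1=\alpha_2=\alpha_3$, two eigenvalues have positive real part.

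Consequently, Theorem~\ref{thm:MR} is false without sign-symmetry.
Moreover, no condition on the sign vectors of $(\id\mid YI_\Omega)$ and $(\id\mid\tilde YI_\Omega)$
characterizes stability, whether robust or not, and whether for one graph or for all graphs.
\hfill $\blacksquare$
\end{exa}

\subsection{Computational complexity} \label{sec:hard}

The class $\exists\R$ consists of the problems that reduce in polynomial time
to the real solvability of systems of polynomial equations and inequalities with integer coefficients~\cite{SS}.
It contains NP. The complementary problems form the class $\forall\R$.
Recognizing $P$-matrices is coNP-complete~\cite{Coxson}.
We show that the step from $P$-matrices to stability is $\forall\R$-complete.

\begin{thm} \label{thm:hard}
The following problems are $\forall\R$-complete.
\begin{itemize}
\item[(a)]
Given an integer matrix $A$, decide whether it is $D$-stable.
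This holds even if $-A$ is a $P$-matrix with positive semidefinite symmetric part.
\item[(b)]
Given a weakly reversible network with integer complexes, decide whether it is stable.
This holds even if $\delta=\tilde\delta=0$, $S=\tilde S=\R^n$, and \eqref{S} is satisfied.
\end{itemize}
Under the restrictions in (b), deciding robust stability is $\forall\R$-hard as well.
\end{thm}

We reduce from the following problem, called ETR-INV.

\begin{fac}[\cite{AAM}, Section~3]
It is $\exists\R$-complete to decide whether a system of equations of the forms
$s_j=1$, $s_j+s_k=s_l$, and $s_js_k=1$ has a solution with all variables in $[1/2,2]$.
\end{fac}

\begin{pro} \label{pro:matrix}
From an instance of ETR-INV, one can compute in polynomial time an integer $P$-matrix $M$
with $M+M^\trans$ positive semidefinite such that the following holds.
If the instance is solvable, then $-MD$ has the eigenvalue $\ii$ for some positive diagonal $D$.
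Otherwise, all real matrices in a neighborhood of $-M$ are $D$-stable.
\end{pro}

The matrix describes uncoupled oscillators with a common damping term.
That stability then depends on the absence of undamped modes is a classical idea, cf.~\cite{CDJ}.
We choose the damping so that an undamped mode encodes a solution of the instance.

\begin{proof}
{\em Step 1: the equations.}
For each variable $s$, add a variable $s'$ and the equation $(4s-5)^2+(s'-4)^2=9$.
It forces $s\in[1/2,2]$ and $s'\in[1,7]$, and it can be solved for $s'$ whenever $s\in[1/2,2]$.
Then introduce a new variable for each quadratic monomial that occurs.
We obtain a system $\Phi$ in variables $s_1,\dots,s_N$,
consisting of affine-linear equations with integer coefficients and equations $s_js_k=s_l$.
It has a real solution if and only if the instance is solvable, and all its real solutions lie in $(0,50)^N$.

{\em Step 2: right angles.}
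Take variables $\xi_0,\dots,\xi_N,\eta_0,\dots,\eta_N$.
For each affine-linear equation $c_0+\sum_jc_js_j=0$ of $\Phi$, impose
\begin{equation} \label{lin}
c_0\xi_0+\textstyle\sum_jc_j\xi_j=0 .
\end{equation}
Let $(P_h,Q_h)$, $h=1,\dots,r$, be the following pairs of linear forms:
\begin{itemize}
\item[(i)] $(\xi_j,\ \eta_j)$ and $(\xi_j+\eta_j,\ \eta_j-\xi_j)$, for $0\le j\le N$;
\item[(ii)] $(\xi_j,\ 50\eta_0-\eta_j)$, for $1\le j\le N$;
\item[(iii)] $(\xi_0+\eta_j,\ \eta_k-\xi_l)$, for each equation $s_js_k=s_l$.
\end{itemize}
Let $(\xi,\eta)$ be a nonzero complex solution of \eqref{lin} with
\begin{equation} \label{right}
\overline{P_h}\,Q_h\in\ii\,[0,\infty)\qquad\text{for all }h .
\end{equation}
By (i), $\bar\xi_j\eta_j\in\ii\,[0,\infty)$ and $|\eta_j|=|\xi_j|$. Hence $\eta=\ii\xi$.
By (ii), $50\,\bar\xi_j\xi_0-|\xi_j|^2$ is real and nonnegative.
Thus $\xi_0=0$ would imply $\xi=\eta=0$.
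So $\xi_0\ne0$, and we may divide by it.
Then $\xi_0=1$, and all $\xi_j$ are real.
For a pair of type (iii),
\[
\overline{P_h}\,Q_h=(\xi_j\xi_k-\xi_l)+\ii\,(\xi_k+\xi_j\xi_l).
\]
Hence $(\xi_1,\dots,\xi_N)$ solves $\Phi$.

Conversely, let $s$ solve $\Phi$, and put $\xi=(1,s)$ and $\eta=\ii\xi$.
Then \eqref{lin} holds, and the products $\overline{P_h}Q_h$ are
$\ii\xi_j^2$, $2\ii\xi_j^2$, $\ii s_j(50-s_j)$, and $\ii(s_k+s_js_l)$.
All of them lie in $\ii\,(0,\infty)$.

{\em Step 3: the matrix.}
Let $L\subseteq\R^r\times\R^r$ be the subspace of the values $(P,Q)$ at real solutions of \eqref{lin}.
Then $L_\C$ consists of the values at complex solutions.
By Gaussian elimination, compute an integer matrix $B$ with $\ker B=L$, and set
\[
M=B^\trans B+\begin{pmatrix}0&-\id\\ \id&0\end{pmatrix}\in\mathbb Z^{2r\times2r}.
\]
Clearly, $M+M^\trans$ is positive semidefinite.
Let $\mathcal Q$ be the closed first quadrant of $\C$. We claim:
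\begin{equation} \label{claim}
\begin{gathered}
\text{if $0\ne z\in\C^{2r}$ and $-\bar z_j(Mz)_j\in\mathcal Q$ for all $j$,}\\
\text{then $\Phi$ is solvable and $z$ is not real.}
\end{gathered}
\end{equation}
Indeed, the real parts of these numbers are nonnegative and add up to $-\|Bz\|^2$.
So they all vanish, and $z=(P,Q)\in L_\C$.
Then $Mz=(-Q,P)$, and the first $r$ numbers are $\overline{P_h}Q_h$.
Hence \eqref{right} holds, and $\Phi$ is solvable by Step~2.
The entries $\xi_0\ne0$ and $\eta_0=\ii\xi_0$ of $z$ are not both real.

By \eqref{claim}, no real $z\ne0$ satisfies $z_j(Mz)_j\le0$ for all $j$. Hence $M$ is a $P$-matrix.

Let $\Phi$ be solvable.
Step~2 gives a nonzero $z=(P,Q)\in L_\C$ with $Q_h=\ii\beta_hP_h$ and $\beta_h>0$ for all $h$.
Let $D^{-1}=\diag(\beta_1,\dots,\beta_r,\beta_1^{-1},\dots,\beta_r^{-1})$.
Then $-Mz=(Q,-P)=\ii D^{-1}z$, so $\ii$ is an eigenvalue of $-MD$.

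Finally, assume that there are real matrices $M_t\to M$ such that $-M_t$ is not $D$-stable.
Then $-M_tz_t=\nu_tD_t^{-1}z_t$ with unit vectors $z_t$, positive diagonal matrices $D_t$,
and, after conjugation if necessary, $\nu_t\in\mathcal Q$.
Thus $-\overline{(z_t)_j}\,(M_tz_t)_j\in\mathcal Q$ for all $j$.
An accumulation point of the $z_t$ satisfies the hypothesis of \eqref{claim}, so $\Phi$ is solvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
A network is not stable if and only if there are a positive circulation $f$, $d\in\R^n_>$,
$w\in\C^E$, and $\nu\in\C$ with
\[
v=YI_Ew\ne0,\qquad YA_f\tilde Y^\trans\diag(d)\,v=\nu v,\qquad \re\nu\ge0 .
\]
This is an existential sentence of polynomial size.
So problem (b) lies in $\forall\R$, and so does (a), for the same reason.
Hardness of (a) is Proposition~\ref{pro:matrix}.

For (b), let $M\in\mathbb Z^{n\times n}$ be the matrix from Proposition~\ref{pro:matrix}.
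Take $n$ components $u_j\rightleftarrows u_j'$ with $y(u_j)=e_j$ and $y(u'_j)=2e_j$,
and with nonnegative integer kinetic orders such that $\tilde y(u_j')-\tilde y(u_j)$ is the $j$-th row of $M$.
Since $M$ is invertible, $S=\tilde S=\R^n$ and $\delta=\tilde\delta=0$.
For real $\tilde z\ne0$, there is $j$ with $\tilde z_j(M\tilde z)_j>0$,
and $z=\tilde z_je_j$ is as required in \eqref{S}.

The Jacobian matrices are $-\diag(\la)\,M\diag(x)^{-1}$ with arbitrary positive $\la$ and $x$,
and such a matrix is similar to $-M\diag(x)^{-1}\diag(\la)$.
Hence the network is stable if and only if $-M$ is $D$-stable.
Perturbing the kinetic orders only perturbs $M$.
So the network is robustly stable if the instance is unsolvable, and it is not stable otherwise.
\end{proof}

\begin{rem}
Hardness extends to two other classes.

(1) {\em Cycles.}
On the cycle $C$ through $1,\dots,n+1$, let $y(u)=e_1+\dots+e_{u-1}$.
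Let $\tilde y(u)$ be the $u$-th row of $-M$ for $u\le n$, and let $\tilde y(n+1)=0$.
Then $YA_C\tilde Y^\trans=-M$, so deciding stability of cycles is $\forall\R$-complete.

(2) {\em Classical mass-action networks.}
The system in the proof above is also generated by the mass-action reactions
$\tilde y(u_j)\to\tilde y(u_j)+e_j$ and $\tilde y(u'_j)\to\tilde y(u'_j)-e_j$.
Their complexes are nonnegative since $M_{jj}\ge1$,
and the positive steady states are exactly the CBE of the generalized network.
Hence it is $\forall\R$-hard to decide whether all positive steady states of a mass-action network
are linearly stable for all rate constants.
\end{rem}

\subsection{Epilogue}

The criteria in Theorems~\ref{thm:main} and~\ref{thm:robust} contain a universal quantifier over a continuum.
By Example~\ref{exa:chain}, it cannot be replaced by a quantifier over sign vectors.
By Theorem~\ref{thm:hard}, no equivalent criterion can be tested in polynomial time unless $\mathrm P=\mathrm{NP}$,
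and none lies in coNP unless $\mathrm{NP}=\exists\R$.

Three limitations should be noted.
We treat linear stability only and make no claim about global dynamics.
We have not tried to optimize the radius in Theorem~\ref{thm:near}.
Finally, in Proposition~\ref{pro:matrix}, stability fails through eigenvalues on the imaginary axis,
so the result does not determine the complexity of $D$-semistability.

\appendix

\section*{Appendix}

\section{A theorem of the alternative}

\begin{fac}[\cite{Tucker}] \label{fac:tucker}
Let $g_1,\dots,g_N$ be vectors in a finite-dimensional real Euclidean space.
There are a vector $z$ and numbers $t_1,\dots,t_N\ge0$ such that $\sum_lt_lg_l=0$ and, for all $l$,
\[
\langle z,g_l\rangle\ge0\qquad\text{and}\qquad t_l+\langle z,g_l\rangle>0 .
\]
\end{fac}

\section{Averaging over cycles}

The following lemma is a consequence of the discrete maximum principle.
What matters is that the bound does not depend on the cycle parameters.

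\begin{lem} \label{lem:avg}
Let $G$ be weakly reversible, $\F\in\{\R,\C\}$, and $A_f=\sum_C\la_CA_C$ with all $\la_C>0$.
Let $b,b^C\in\F^V$ satisfy $\|b^C-b\|_\infty\le\gamma$ for all cycles $C$.
Then there is $b'\in\F^V$ with
\[
A_f\,b'=\sum_C\la_CA_C\,b^C\qquad\text{and}\qquad\|b'-b\|_\infty\le|E|\,\gamma .
\]
\end{lem}

\begin{proof}
The flux $f_{u\to u'}$ is the sum of $\la_C$ over the cycles containing the edge $u\to u'$. Hence
\[
\sum_C\la_CA_C(b^C-b)=\sum_{(u\to u')\in E}t_{u\to u'}\,f_{u\to u'}\,(e_{u'}-e_u)
\]
with $t_{u\to u'}\in\F$ and $|t_{u\to u'}|\le\gamma$.
By linearity, it suffices to find, for each edge $u\to u'$,
a vector $h\in[0,1]^V$ with $A_fh=f_{u\to u'}(e_{u'}-e_u)$.

Since $f$ is a circulation,
\[
(A_fh)_w=\sum_{(w'\to w)\in E}f_{w'\to w}\,(h_{w'}-h_w).
\]
Consider the Markov chain that traverses the edges backwards, with rates $f$.
Let $h_w$ be the probability that, starting at $w$, it reaches $u$ before $u'$,
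and let $h_w=0$ outside the component of $u$.
Then $h_u=1$, $h_{u'}=0$, and $(A_fh)_w=0$ for $w\ne u,u'$.
Moreover, $(A_fh)_{u'}\ge f_{u\to u'}$.
The entries of $A_fh$ add up to zero, so $A_fh=c\,(e_{u'}-e_u)$ with $c\ge f_{u\to u'}$.
Multiplying $h$ by $f_{u\to u'}/c\le1$ completes the proof.
\end{proof}

\end{document}
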